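\documentclass{ws-p8-50x6-00}
\usepackage{amsmath}
\begin{document}

\title{Sharp Unitarity Limits on Diffractive Processes at the Tevatron and the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\address{}

\maketitle

\abstracts{
We determine all the pairs of single and double diffraction cross sections
that the Good--Walker picture allows for a given elastic amplitude, with any
number of eigenstates.  The allowed region is strictly smaller than the one
given by the Pumplin bound.  If the eigenstates are ordered by opacity, as in
factorized eikonal models, the limit on double diffraction at
$\sqrt{s}=1800$ GeV falls from 20.3 mb to 11.0 mb, and to 9.3 mb for a
Gaussian elastic profile.  We also bound the suppression of hard diffraction.
}

\section{Introduction}
The Tevatron Run I measurements reviewed by Demortier\cite{demo01} show that
factorization fails in diffraction.  Soft cross sections lie about ten times
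below Regge predictions, and hard ones reach only a fraction $D=0.19\pm0.04$
of the rate inferred from HERA.  The usual explanation is absorption,
calculated in models with a few diffractive eigenstates.\cite{kaid01,khoz13}
Here we derive the limits that hold for every choice of eigenstates.  The work
is theoretical and contains no new measurement.  We state the limits, prove
them, and then compare them with published data.

\section{Diffractive cross sections in the Good--Walker picture}
Each incoming hadron is a superposition of scattering eigenstates, or channels,
with probabilities $w_i$.\cite{good60,miet78}  At impact parameter $b$ the pair
$(i,j)$ scatters with an absorptive amplitude $T_{ij}$, and we make the standard
assumptions
\begin{equation}
0\le T_{ij}\le 1,\qquad T_{ij}=T_{ji}.
\label{eq:assume}
\end{equation}
The first neglects real parts and imposes the black-disk limit.  The second
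expresses the equivalence of the two beams in $pp$ or $\bar pp$ collisions.  We
allow any number of channels, including a continuum $T(x,y)$ with labels uniform
on $[0,1]$, and any measurable dependence on $b$.  Define
$g_i=\sum_jw_jT_{ij}$ and
\[
\Gamma=\sum_iw_ig_i,\qquad G=\sum_iw_ig_i^2,\qquad Q=\sum_{ij}w_iw_jT_{ij}^2 .
\]
The elastic profile $\Gamma(b)$ gives $\sigma_{tot}=2\int\Gamma\,d^2b$ and
$\sigma_{el}=\int\Gamma^2d^2b$.  The single diffraction cross section
$\sigma_{SD}$, summed over both sides, and the double diffraction cross section
$\sigma_{DD}$ are the integrals of
\begin{align}
\rho_S&=2(G-\Gamma^2),\nonumber\\
\rho_D&=Q-2G+\Gamma^2=\sum_{ij}w_iw_j(T_{ij}-g_i-g_j+\Gamma)^2 .
\label{eq:rho}
\end{align}
Since $Q\le\Gamma$, we have $\rho_S+\rho_D\le V\equiv\Gamma(1-\Gamma)$, with
equality when every $T_{ij}$ is 0 or 1.  This is the Pumplin
bound:\cite{miet78,pump73}
\begin{equation}
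\sigma_{SD}+\sigma_{DD}\le\sigma_P\equiv\tfrac12\sigma_{tot}-\sigma_{el}.
\label{eq:pumplin}
\end{equation}

Lipari and Lusignoli found the LHC data close to saturating this
bound.\cite{lipa13}  It has been extended to amplitudes above the black-disk
limit,\cite{tros16} and it is still the constraint quoted in current
work.\cite{li26}  It treats the colliding pair as a single system, and so says
nothing about how diffraction is shared between $\sigma_{SD}$ and $\sigma_{DD}$.
We know of no stronger general limit on either one.

\section{Unitarity limits on single and double diffraction}
Consider two channels with weights $1-a$ and $a$, and with $T_{11}=0$,
$T_{12}=c$, $T_{22}=1$.  Then $\Gamma=a^2+2a(1-a)c$, and eliminating $c$ gives
the arc
\begin{equation}
\rho_S=\frac{[V+(\Gamma-a)^2]^2}{2a(1-a)},\quad
\rho_D=(\Gamma-a)^2,\quad
1-\sqrt{1-\Gamma}\le a\le\sqrt{\Gamma}.
\label{eq:arc}
\end{equation}
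Let $h_\lambda(\Gamma)$ be the maximum of $\rho_S-\lambda\rho_D$ on this arc,
with $h_\lambda(0)=h_\lambda(1)=0$.  Our main result is that additional channels
never raise this maximum.  {\em Every amplitude obeying (\ref{eq:assume})
satisfies}
\begin{equation}
\rho_S-\lambda\rho_D\le h_\lambda(\Gamma)\qquad\mbox{for all }\lambda\ge0.
\label{eq:main}
\end{equation}
For $0\le\lambda\le1$ the maximum is
\begin{equation}
h_\lambda=V-(1+\lambda)\Delta,\qquad
\Delta=r(1-\sqrt r)^2,\qquad r=\max(\Gamma,1-\Gamma).
\label{eq:Delta}
\end{equation}

These constraints are complete.  {\em For a given profile $\Gamma(b)$,
non-negative values of $\sigma_{SD}$ and $\sigma_{DD}$ can be realized if and
only if they satisfy (\ref{eq:pumplin}) and}
\begin{equation}
\sigma_{SD}-\lambda\sigma_{DD}\le\int h_\lambda(\Gamma)\,d^2b
\qquad\mbox{for all }\lambda\ge1.
\label{eq:region}
\end{equation}
In particular, the best possible limit on single diffraction is
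\begin{equation}
\sigma_{SD}\le\int(V-\Delta)\,d^2b=2\int(r^{3/2}-r^2)\,d^2b,
\label{eq:SD}
\end{equation}
so single diffraction alone cannot saturate the Pumplin bound.  Also,
$h_\lambda\to V/2$ as $\lambda\to\infty$, so $\sigma_{SD}$ cannot exceed
$\sigma_P/2$ unless there is double diffraction as well.

We call the channels {\em ordered} if, at each $b$, they can be labeled so that
$T_{ij}$ is monotonic in both indices.  This is true of every factorized
multichannel eikonal, $T_{ij}=1-\exp[-\gamma_i\gamma_j\Omega(b)]$ with
$\gamma_i\ge0$, and remains true if the exponential is replaced by another
monotonic unitarization.  {\em For ordered channels the best possible limit on
double diffraction is}
\begin{equation}
\sigma_{DD}\le\int f(\Gamma)\,d^2b,\qquad
f(\Gamma)=\Gamma+\Gamma^2-\tfrac23(2\Gamma)^{3/2}\quad(\Gamma\le\tfrac12),
\label{eq:DD}
\end{equation}
with $f(\Gamma)=f(1-\Gamma)$.  The largest value of $f$ is $1/12$, whereas
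the Pumplin bound allows $\rho_D=1/4$.

Slightly weaker limits need only $\sigma_{tot}$, $\sigma_{el}$, and the forward
elastic slope $B$.  With $M=\pi B\sigma_{tot}-\frac12\sigma_{el}^2$, and for a
profile of any shape,
\begin{align}
\sigma_{SD}&\le\sigma_P-\frac{\sigma_P^3}{9M},
\label{eq:SDfree}\\
\sigma_{DD}&\le\sigma_P-\frac{\sqrt3\,\sigma_P^2}{2\sqrt M}
\qquad\mbox{(ordered channels)}.
\label{eq:DDfree}
\end{align}

If $T$ is read as the adjacency matrix of a large graph, the case $\lambda=0$ of
(\ref{eq:main}) is the asymptotic form of the Ahlswede--Katona theorem on the sum
of squared degrees.\cite{ahls78}  The inequality behind (\ref{eq:SD}) is
therefore theirs, and only its application is new.  We have not found
(\ref{eq:main}) with $\lambda>0$, or (\ref{eq:DD}), in the literature.  The
strategy of simplifying an extremal step function was used in a related problem
by Reiher and Wagner,\cite{reih18} and two-block optima also arise when an
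entropy is maximized at fixed $\Gamma$ and $G$.\cite{radi23}  The derivations
below do not rely on these results.

\section{Derivation of the allowed region}
Fix $0<\Gamma<1$ and $\lambda>0$, and set $\mu=\lambda/(1+\lambda)$.  We must
maximize
\[
F=(1-\mu)\rho_S-\mu\rho_D=J-(2-\mu)\Gamma^2,\qquad J=2G-\mu Q .
\]
Averaging $T(x,y)$ over the cells of a fine grid preserves $\Gamma$ and
approximates $G$ and $Q$ arbitrarily well.  It is therefore enough to treat at
most $N$ channels, for each $N\ge3$.  The maximum over weights and entries
exists by compactness.  We choose a maximizer with the smallest number $k$ of
channels, so that all its weights are positive, and show that it lies on the arc
(\ref{eq:arc}).  The point $a=\Gamma$ of the arc has $F=(1-\mu)V/2>0$, which
excludes $k=1$.  We will use the reflection $T\to1-T$, which sends $\Gamma$ to
$1-\Gamma$ and leaves $\rho_S$ and $\rho_D$ unchanged.

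{\em Form of a maximizer.}  At fixed weights,
$\delta J=2\sum w_iw_j(g_i+g_j-\mu T_{ij})\,\delta T_{ij}$.  The constraints on
the entries are linear, so there is a Lagrange multiplier $2\theta$ for $\Gamma$,
and every maximizer obeys
\begin{equation}
T_{ij}=\min\{1,\max\{0,u_i+u_j\}\},\qquad \mu u_i=g_i-\theta/2 .
\label{eq:clip}
\end{equation}
Channels with equal $u_i$ could be merged, so we may take $u_1<\dots<u_k$.  Then
$T$ is non-decreasing in both indices.

{\em Adjacent rows.}  We claim that for each $i<k$ there are columns $j$ and $j'$
with
\begin{equation}
0=T_{ij}<T_{i+1,j},\qquad T_{ij'}<T_{i+1,j'}=1 .
\label{eq:block}
\end{equation}
By reflection it suffices to find $j$.  Suppose there is none.  Give channels $i$
and $i+1$ the coordinates $\chi=0$ and $1$, and extend $T$ to real $\chi$,
linearly in each index.  Then $\Gamma$, $G$, and $Q$ depend on this pair only
through its total weight and the mean $\bar\chi$ and variance of $\chi$.  Move the
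two channels to $\chi_-=-\epsilon$ and $\chi_+<1$, where
\[
(\bar\chi-\chi_-)(\chi_+-\bar\chi)=\bar\chi(1-\bar\chi),
\]
and adjust their relative weight to keep the mean.  The variance is then also
unchanged, and so are $\Gamma$ and $J$.

For small $\epsilon>0$ the new matrix is admissible.  In a column outside the
pair, the two old entries are either equal, and do not move, or satisfy
$0<T_{ij}<T_{i+1,j}\le1$, and end strictly between 0 and 1.  The $2\times2$
diagonal block does not move if it is constant.  Otherwise $T_{ii}<1$, and our
supposition, applied to columns $i$ and $i+1$, gives $T_{ii}>0$.  By continuity
all the new entries of the block are positive and $T(\chi_-,\chi_-)<1$.  Moreover
$T(\chi_-,\chi_+)\le T(\chi_+,\chi_+)<1$, because the last entry is an average of
the old block that gives positive weight to $T_{ii}$.

The new matrix is again a maximizer, so it has the form (\ref{eq:clip}).  Its
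diagonal block is constant or has all entries strictly between 0 and 1.  In both
cases the block is additive, that is, $T(\chi,\chi')$ has no $\chi\chi'$ term.
Now multiply $\chi_\pm-\bar\chi$ by a factor $\zeta$ at fixed weights.  This
keeps $\Gamma$, is admissible from $\zeta=0$ to slightly above 1, and gives
$J=J_0+J_1\zeta^2$.  A maximum at $\zeta=1$ requires $J_1=0$.  But then $\zeta=0$
is a maximizer with $k-1$ channels, and this contradiction proves
(\ref{eq:block}).

Each row thus has fewer zeros and more ones than the row before it, so
\begin{equation}
T_{ij}=0\ \mbox{ for }i+j\le k,\qquad T_{ij}=1\ \mbox{ for }i+j\ge k+2 .
\label{eq:stair}
\end{equation}

{\em Four or more channels.}  Let $R=\{1,2\}$ and $C=\{k-1,k\}$ have total
weights $w_R$ and $w_C$.  By (\ref{eq:stair}), the rows of $R$ vanish outside the
columns $C$, and the rows of $C$ equal 1 outside the columns $R$.  Let the block
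$R\times C$ have mean $\tau$ and variance $v\le\tau(1-\tau)$, and let $v_R$ and
$v_C$ be the variances of its row and column means.  As in (\ref{eq:rho}),
$v_R+v_C\le v$.  Changing the block and its transpose at fixed $\tau$ and $v$
keeps $\Gamma$ and $Q$, while
\begin{equation}
G=\mbox{const}+w_Rw_C\,(w_Cv_R+w_Rv_C).
\label{eq:bip}
\end{equation}
If $w_C\ge w_R$, redivide $R$ into two channels with relative weights $\tau$ and
$1-\tau$.  Give them the entries $\tau+\zeta(1-\tau)$ and $\tau-\zeta\tau$ in both
columns of $C$, where $\zeta^2\tau(1-\tau)=v$ and $0\le\zeta\le1$.  Now $v_R=v$,
so $G$ has not decreased, and the two channels of $C$ can be merged.  If
$w_C<w_R$, exchange the roles of $R$ and $C$.  Either way $k$ was not minimal.

{\em Three channels.}  Here
\[
(w_1,w_2,w_3)=(q,m,p),\qquad
T=\begin{pmatrix}0&0&c\\0&e&1\\c&1&1\end{pmatrix}.
\]
By (\ref{eq:block}), $c=0$ if and only if $e=0$, and $c=1$ if and only if $e=1$.
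Suppose $c=e=1$, and put $n=q+m$.  Then $Q=\Gamma=1-n^2+m^2$ and
\[
G=1-n^3+m^3-2(1-\Gamma)(1-n).
\]
At fixed $\Gamma$ we have $dm/dn=n/m$, so $d^2G/dn^2=3(n-m)^2/m>0$ and this is not
a maximum.  Reflection excludes $c=e=0$.

It remains to treat $0<c,e<1$.  Then $c=u_1+u_3$ and $e=2u_2$, while
$\alpha=-u_1-u_2$ and $\beta=u_2+u_3-1$ are non-negative.  The relations
$g_l-g_i=\mu(u_l-u_i)$ read
\begin{align}
qc+m(1-e)&=\mu(c+\alpha)=\mu(1-e+\beta),\nonumber\\
me+p(1-c)&=\mu(e+\alpha)=\mu(1-c+\beta).
\label{eq:gaps}
\end{align}
The effect on $\Gamma$ of a small change in the weights can be canceled by a
change in $c$.  Hence $J-2\theta\Gamma$ is stationary in the weights, which means
that
\[
E_i\equiv\frac12\frac{\partial(J-2\theta\Gamma)}{\partial w_i}
=\mu\sum_jw_jT_{ij}(2u_i+2u_j-T_{ij})-g_i^2
\]
is independent of $i$.  Using
$g_l^2-g_i^2=\mu(u_l-u_i)\sum_jw_j(T_{lj}+T_{ij})$, we find
\[
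E_l-E_i=\mu\sum_jw_j(T_{lj}-T_{ij})(u_l+u_i+2u_j-T_{lj}-T_{ij}).
\]
The conditions $E_3=E_2$ and $E_2=E_1$ are therefore
\begin{equation}
qc\,\alpha=m(1-e)\beta,\qquad me\,\alpha=p(1-c)\beta ,
\label{eq:weights}
\end{equation}
so $\alpha$ and $\beta$ are both positive or both zero.

If they are positive, (\ref{eq:gaps}) and (\ref{eq:weights}) give
\begin{align*}
qc(\alpha+\beta)&=\mu\beta(c+\alpha), &
p(1-c)(\alpha+\beta)&=\mu\alpha(1-c+\beta),\\
me(\alpha+\beta)&=\mu\beta(e+\alpha), &
m(1-e)(\alpha+\beta)&=\mu\alpha(1-e+\beta).
\end{align*}
Thus $q$ and $m$ exceed $\mu\beta/(\alpha+\beta)$, while $p$ and $m$ exceed
$\mu\alpha/(\alpha+\beta)$.  It follows that $p+q>\mu$ and $2m>\mu$.  At fixed
weights the quadratic part of $J$ is
\[
2pq(p+q-\mu)c^2+m^2(2m-\mu)e^2 .
\]
So $J$ is strictly convex along the line of constant $\Gamma$ in the $(c,e)$
plane, and has no interior maximum.

If $\alpha=\beta=0$, then (\ref{eq:gaps}) gives $c+e=1$ and $p=q=1-\mu$.  Put
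$\delta=c-e$ and $\kappa=2\mu^2-1$.  Substitution in (\ref{eq:rho}) gives
$2\Gamma-1=-\kappa\delta$ and
\[
\rho_S=2\mu^2[p(c^2+e^2)-p^2\delta^2],\qquad
\rho_D=\mu^2p^2(c^2+e^2)-2p^4ce ,
\]
so that $F=\mu p^2(1+\kappa\delta^2)/2$.  The point $a=\Gamma$ of the arc has
$F=p(1-\kappa^2\delta^2)/8$, which is larger by
\[
\tfrac18\,p\,[\,m^2(1-\delta^2)+4\mu^2p^2\delta^2\,]>0 .
\]
This excludes $k=3$.

{\em Two channels.}  We conclude that $k=2$, and (\ref{eq:stair}) places the
maximizer on the arc.  This proves (\ref{eq:main}) for $\lambda>0$.  Suppose next
that $\lambda<1$, so $\mu<\frac12$, and that $0<T_{12}=c<1$.  Split the lighter
channel in the proportions $c$ and $1-c$, with entries 1 and 0 against the
heavier one.  This keeps $\Gamma$, and by (\ref{eq:bip}) it raises $J$ by
\[
2a(1-a)\,c(1-c)\,[\max(a,1-a)-\mu]>0 .
\]
The maximum is therefore at an end of the arc.  There $\rho_S+\rho_D=V$ and
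\begin{equation}
\rho_D=r(1-\sqrt r)^2=\frac{V^2}{r(1+\sqrt r)^2},
\label{eq:ends}
\end{equation}
with $r=\Gamma$ or $r=1-\Gamma$.  The larger $r$ gives the smaller $\rho_D$, which
proves (\ref{eq:Delta}).  The cases $\lambda=0$ and $\lambda=1$ follow by
continuity.

{\em Completeness.}  Integration of (\ref{eq:main}) shows that (\ref{eq:region})
is necessary.  For the converse, let $K(b)$ consist of the arc (\ref{eq:arc}) and
the two points $(\rho_S,\rho_D)=(0,0)$ and $(0,V)$.  All of $K(b)$ can be realized
with one $b$-independent set of channels $x\in[0,1]$.  The arc comes from step
functions and $(0,0)$ from $T=\Gamma$.  The point $(0,V)$ comes from taking $T=1$
when the fractional part of $x+y$ is below $\Gamma$, and $T=0$ otherwise.

We use Aumann's theorem:\cite{auma65} if the non-empty compact sets $K(b)$ depend
measurably on $b$ and are bounded by an integrable function, then the Lebesgue
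integrals of their measurable selections form a compact convex set.  The maximum
of $c_1\sigma_{SD}+c_2\sigma_{DD}$ on this set is found by maximizing at each $b$.
At every $b$ the maximum is reached at $(0,0)$ if $c_1,c_2\le0$, at $(0,V)$ if
$c_2\ge\max(c_1,0)$, and at $(V-\Delta,\Delta)$ if $c_1\ge|c_2|$.  Within each of
these three sectors the supporting inequalities follow from those on the edges of
the sector.  The edges give $\sigma_{SD}\ge0$, $\sigma_{DD}\ge0$,
(\ref{eq:pumplin}), and (\ref{eq:region}) with $\lambda=1$.  The remaining
directions give (\ref{eq:region}) with $\lambda>1$.  A compact convex set is the
intersection of its supporting half-planes, so the conditions are sufficient.

\section{Derivation of the double diffraction and forward-slope limits}
Write an ordered amplitude as a non-increasing function $T(x,y)$ on the unit
square.  Suppose first that $T$ equals 1 on a set $U$ of area $\Gamma\le\frac12$
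and 0 elsewhere.  Row $x$ of $U$ is the interval from 0 to $g(x)$, so
$g(x)^2=2\int_0^{g(x)}y\,dy$.  By symmetry,
\[
G=\int_U(x+y)\,dx\,dy\ge\ell^3/3,\qquad \ell=\sqrt{2\Gamma},
\]
because the triangle $x+y<\ell$ minimizes the integral at fixed area.  Hence
$\rho_D=\Gamma-2G+\Gamma^2\le f(\Gamma)$.  Reflection extends this to
$\Gamma\ge\frac12$.

A general ordered amplitude is the average, over $0<z<1$, of the indicator
functions of the sets $\{T>z\}$.  These sets are of the type just treated, and
their areas $\Gamma_z$ average to $\Gamma$.  By (\ref{eq:rho}), $\sqrt{\rho_D}$ is
the norm of a linear function of $T$, so it obeys the triangle inequality.  Also,
$f''=2-\sqrt{2/\Gamma}\le0$ for $\Gamma\le\frac12$ and $f'(\frac12)=0$, so $f$ and
$\sqrt f$ are concave on $[0,1]$.  Therefore
\[
\sqrt{\rho_D}\le\int_0^1\sqrt{f(\Gamma_z)}\,dz\le\sqrt{f(\Gamma)},
\]
which proves (\ref{eq:DD}).  Equality holds when $T=1$ below a line
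$x+y=\mbox{const}$ and $T=0$ above it.  This amplitude is the limit $L\to\infty$
of the factorized eikonal with $\gamma(x)=\exp(-Lx)$, with $\Omega(b)$ adjusted
to reproduce $\Gamma(b)$.  The limit (\ref{eq:DD}) thus cannot be lowered even
for such models.

For (\ref{eq:SDfree}) and (\ref{eq:DDfree}) we use
\begin{equation}
\Delta\ge\tfrac14V^2,\qquad V-f\ge\tfrac43V^{3/2}.
\label{eq:simple}
\end{equation}
The first follows from (\ref{eq:ends}).  The second is equivalent to
$4-3\ell-(2-\ell^2)^{3/2}\ge0$ for $0\le\ell\le1$, and this function decreases to
zero at $\ell=1$.

Now let $z=\pi b^2$, so that $\int V\,dz=\sigma_P$.  The forward slope is half the
mean of $b^2$ weighted with $\Gamma$, which gives
$\int z\Gamma\,dz=\pi B\sigma_{tot}$.  Since $\Gamma^2\le1$, we also have
$\int z\Gamma^2dz\ge\sigma_{el}^2/2$.  Hence $\int zV\,dz\le M$, and for any $Z>0$
\[
Z\sigma_P-M\le\int_0^Z(Z-z)V\,dz .
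\]
Apply H\"older's inequality to the right side, first with exponents $(2,2)$ and
$Z=3M/\sigma_P$, then with exponents $(3,\frac32)$ and $Z=4M/\sigma_P$.  This
gives two moment inequalities of Carlson's type,
\[
\int V^2dz\ge\frac{4\sigma_P^3}{9M},\qquad
\int V^{3/2}dz\ge\frac{3\sqrt3\,\sigma_P^2}{8\sqrt M}.
\]
Together with (\ref{eq:simple}), they turn (\ref{eq:SD}) and (\ref{eq:DD}) into
(\ref{eq:SDfree}) and (\ref{eq:DDfree}).

\section{Comparison with soft diffraction measurements}
Table~\ref{Tab:limits} evaluates the limits with the elastic data of
CDF\cite{abe94a} and ATLAS.\cite{aad14}  For the sharp limits we take a Gaussian
profile that reproduces $\sigma_{tot}$ and $\sigma_{el}$.  It has
$\Gamma(0)=4\sigma_{el}/\sigma_{tot}$ and $d^2b=A\,|d\Gamma|/\Gamma$, with
$A=\sigma_{tot}^2/8\sigma_{el}$, and all the integrals are elementary.  When
$\Gamma(0)=1$, the Pumplin limit of $0.25\,\sigma_{tot}$ becomes
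\[
\sigma_{SD}\le0.231\,\sigma_{tot},\qquad
\sigma_{DD}\le0.115\,\sigma_{tot}\quad\mbox{(ordered channels)}.
\]
The gain is 8\% for single diffraction and a factor of 2.2 for double diffraction.

\begin{table}[ht]
\caption{Upper limits on diffractive cross sections, in mb.  The limits on
$\sigma_{DD}$ assume ordered channels.  Central values of the inputs are used;
their uncertainties are a few percent.  At 7000 GeV the Gaussian has
$\Gamma(0)=1.007$, which we replace by 1 at fixed $\sigma_{tot}$.
\label{Tab:limits}}
\begin{center}
\begin{tabular}{|lccc|}
\hline
$\sqrt s$ (GeV)      & 546   & 1800  & 7000  \\
\hline
$\sigma_{tot}$ (mb)  & 61.26 & 80.03 & 95.35 \\
$\sigma_{el}$ (mb)   & 12.87 & 19.70 & 24.00 \\
$B$ (GeV$^{-2}$)     & 15.28 & 16.98 & 19.73 \\
\hline
Pumplin limit on $\sigma_{SD}$ or $\sigma_{DD}$    & 17.8 & 20.3 & 23.7 \\
\hline
$\sigma_{SD}$, any profile, Eq.~(\ref{eq:SDfree})  & 17.2 & 19.7 & 22.9 \\
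$\sigma_{SD}$, Gaussian, Eq.~(\ref{eq:SD})         & 16.4 & 18.8 & 22.0 \\
$\sigma_{DD}$, any profile, Eq.~(\ref{eq:DDfree})  &  9.4 & 11.0 & 12.9 \\
$\sigma_{DD}$, Gaussian, Eq.~(\ref{eq:DD})         &  8.1 &  9.3 & 10.9 \\
\hline
\end{tabular}
\end{center}
\end{table}

The diffractive masses included in the eigenstate sum depend on the Lorentz
frame.\cite{avsa07}  In the center-of-mass frame, where the symmetry in
(\ref{eq:assume}) applies, the sum describes gaps that span zero rapidity.  For
such gaps with $\Delta\eta>3$, CDF found $\sigma_{DD}=4.43\pm1.18$ mb at 1800 GeV,
against a Regge prediction of $49.4\pm11.1$ mb.\cite{affo01}  The measurement is
about half of the Gaussian limit.  For this profile, no choice of ordered channels
can therefore give more than a fifth of the central Regge value.  The extrapolation
to all gaps, $6.32\pm1.7$ mb, also lies below the limit, and
$\sigma_{SD}=9.46\pm0.44$ mb\cite{abe94b} is well inside the allowed range.

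\section{Limits on the suppression of hard diffraction}
Let $H_{ij}(b)$ be the amplitude of a hard process in which the hadron with label
$j$ stays intact.  In the absorptive description,\cite{kaid01,bjor93} the factor
$D$ is identified with the gap survival probability
\[
D=\frac{\int d^2b\,\sum_iw_i\,|\sum_jw_jH_{ij}(1-T_{ij})|^2}
       {\int d^2b\,\sum_iw_i\,|\sum_jw_jH_{ij}|^2}.
\]
This identification is an additional model assumption.  Let $P(b)$ be the
integrand of the denominator, normalized to unit integral, and suppose that it
decreases with $b$.

If $H$ does not depend on the channel, then
$D=D_0+\frac12\int P\rho_S\,d^2b$, where $D_0=\int P(1-\Gamma)^2d^2b$ is Bjorken's
one-channel value.  We have shown that $0\le\rho_S\le V-\Delta$.  Given
$\sigma_{SD}\le\sigma_0$, with $\sigma_0$ below the limit (\ref{eq:SD}), the
integral is largest when $\rho_S$ is saturated at the smallest impact parameters.
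Hence
\begin{equation}
D_0\le D\le D_0+\frac12\int_{b<b_0}P\,(V-\Delta)\,d^2b,\qquad
\int_{b<b_0}(V-\Delta)\,d^2b=\sigma_0 ,
\label{eq:D}
\end{equation}
and both ends are attained.

The upper limit also holds for ordered channels when $H_{ij}\ge0$ grows with the
opacity of each channel.  To see this, put $H_i=\sum_jw_jH_{ij}$.  Chebyshev's
inequality for oppositely ordered sequences gives
$\sum_jw_jH_{ij}(1-T_{ij})\le H_i(1-g_i)$, and then
$\sum_iw_iH_i^2(1-g_i)^2\le[(1-\Gamma)^2+\rho_S/2]\sum_iw_iH_i^2$.

Table~\ref{Tab:D} evaluates (\ref{eq:D}) at 1800 GeV for two illustrative widths
of $P$.  We take the full measured value $\sigma_0=9.46$ mb, which gives
$\Gamma(b_0)=0.275$.  The result $D=0.19\pm0.04$ is compatible with both.  At
these widths, and for these classes of hard amplitude, no number of channels can
raise $D$ by more than about 0.07 above $D_0$.

\begin{table}[ht]
\caption{Allowed range of $D$ at $\sqrt s=1800$ GeV for a Gaussian elastic
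profile, a channel-independent hard amplitude, and $P\propto\Gamma^\nu$.
\label{Tab:D}}
\begin{center}
\begin{tabular}{|cccc|}
\hline
$\nu$ & r.m.s.\ radius of $P$ (fm) & Minimum $D$ & Maximum $D$ \\
\hline
2 & 0.80 & 0.172 & 0.244 \\
3 & 0.66 & 0.105 & 0.174 \\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Tests at the LHC}
At 7 TeV, ALICE reports $\sigma_{DD}=9.0\pm2.6$ mb for $\Delta\eta>3$,\cite{abel13}
which is within one standard deviation of the Gaussian limit of 10.9 mb.  The
comparison is only indicative, because that measurement includes gaps that do not
span zero rapidity.  A measurement restricted to central gaps would test
(\ref{eq:DDfree}) directly.  If the assumptions (\ref{eq:assume}) hold, a
violation would exclude all ordered models at once, and would show that the
fluctuations of the proton cannot be ranked by a single interaction strength.
Should the amplitudes exceed the black-disk limit at higher energies, with
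$0\le T_{ij}\le T_{\max}\le2$, the limits at fixed $b$ remain sharp after
$\Gamma$ is divided by $T_{\max}$ and $\rho_S$ and $\rho_D$ by $T_{\max}^2$.

\end{document}
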